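\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\El}{\mathrm{El}_{\mathcal P}(\mathcal H)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Flow equivalence of $G$-SFTs by bordered matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $G$-SFT is a shift of finite type on which a finite group $G$ acts freely by automorphisms. Boyle, Carlsen and Eilers showed that equivariant flow equivalence of $G$-SFTs amounts to a restricted elementary equivalence of block matrices over $\Z G$. We give a short proof of their theorem. By bordering a matrix, we assign it a flow equivalence class even when it has negative coefficients, and invariance under row and column operations becomes a one-line identity. The coefficients which a border cannot reach are handled with an Euler circuit. No factorization theorem is used, and neither the irreducible case nor the case of the trivial group is assumed.
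\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. A shift of finite type (SFT) with a free action of $G$ by automorphisms is called a $G$-SFT. It can be presented by a square matrix $A$ over $\Z_+G$, and its equivariant flow equivalence class is governed by the behavior of $I-A$ under row and column operations. For trivial $G$, this is due to Franks \cite{F} in the irreducible case, and to Huang and Boyle \cite{Hu,B,BH} in general. Boyle and Sullivan \cite{BS} treated irreducible systems for every $G$. The general theorem is due to Boyle, Carlsen and Eilers \cite{BCE}, who found that the operations must respect a system of double cosets as well as the poset of components. It underlies their work on sofic shifts \cite{BCE2}.

The main difficulty is that a chain of row and column operations can pass through matrices with negative coefficients, which present no shift. The proof in \cite{BCE}, the only one we know, follows \cite{B} and refactors the chain so that it stays among nonnegative matrices. This occupies Sections 7 and 8 of \cite{BCE}, and for the diagonal blocks it calls on a second factorization theorem, \cite[Theorem 6.1]{BS}. The converse implication takes eight steps and three appendices.

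We will instead give a meaning to the negative coefficients. To see how, suppose that $G$ is trivial and that there is one component, which is not a cycle. Given any square integer matrix $M$, take a column $c$ and a row $r$ with large positive entries, and form
\[
\Phi=\begin{pmatrix}1&r\\ c&M+cr\end{pmatrix}.
\]
This matrix is positive, so $I+\Phi$ presents an SFT. Adding one row of $\Phi$ to another, or one column to another, does not change its flow equivalence class. Such additions can increase any entry of $c$ or $r$, so the class depends only on $M$. They can also add any row or column of $M$ to another. So the class depends only on the elementary equivalence class of $M$.

In general we use one border vertex for each component which is not a cycle. The coefficients out of reach of the border join cycle components. There a row or column operation moves a token in a finite graph, and Euler's theorem supplies the moves we need. For the converse, we show that a normal form is unchanged by the removal of a loopless vertex. This comes down to Gaussian elimination, Whitehead's lemma and one $2\times2$ identity. The only results we quote are Euler's theorem, Whitehead's lemma and Williams' Decomposition Theorem.

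Much is owed to earlier work. The statement and the coset structures come from \cite{BCE}. So do the special role of double cosets between cycle components and the device of cutting an edge all the way around a loop. Our Euler argument replaces \cite[Lemma 8.2]{BCE}, where terms are already moved around closed circuits. Clearing a unipotent equivalence block by block is the strategy of \cite{B,BCE}. Row and column additions on $A-I$ go back to \cite{F}, and making room for a subtraction by a prior addition is an old device in the subject. The general idea that a large positive element can absorb negative ones is familiar from Cuntz \cite{C} and from Fiore and Leinster \cite{FL}. Generating flow equivalence by vertex removal is a form of the theorem of Parry and Sullivan \cite{PS}; see Hillman \cite[Section 5.8]{Hi}.

We prove the classification theorem of \cite{BCE} in full. That paper also shows that, under a mild hypothesis, a given equivalence factors into positive moves without any enlargement of the matrices \cite[Theorem 7.2]{BCE}. We neither need nor reprove that refinement.

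Sections \ref{s:back} and \ref{s:coset} fix the definitions, and Section \ref{s:main} states the theorem. Section \ref{s:nec} proves that the matrix condition is necessary. Sections \ref{s:setting} and \ref{s:proof} develop bordered matrices, and Section \ref{s:end} deduces sufficiency. Appendix \ref{s:app} derives the form of the Parry--Sullivan theorem used in Section \ref{s:nec}.

\section{Background}\label{s:back}

General references are \cite{LM} for SFTs and \cite{BS} for $G$-SFTs.

\subsection{Matrices and $G$-SFTs}
Matrices are indexed by finite sets of \emph{vertices}, and inequalities over $\Z G$ are read coefficient by coefficient. The identity of $G$ is written $e$ or $1$. We identify a square matrix $A\ge0$ with a labeled graph: the number of edges $(s,g,t)$, from $s$ to $t$ with label $g$, is the coefficient of $g$ in $A(s,t)$. We always assume that this graph has a cycle. The \emph{weight} of a path is the ordered product of its labels.

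Let $X_A$ be the space of bi-infinite paths, $\sigma$ the shift, and $\tau_A(x)$ the label of the edge $x_0$. The $G$-SFT presented by $A$ is
\[
T_A\colon X_A\times G\to X_A\times G,\qquad (x,g)\mapsto(\sigma x,\,g\tau_A(x)),
\]
with $G$ acting by left multiplication on the second coordinate. A \emph{$G$-flow equivalence} is an equivariant homeomorphism of mapping tori which sends orbits to orbits and preserves their direction.

A \emph{component} of $A$ is a maximal strongly connected subgraph containing a cycle. It is a \emph{cycle component} if it consists of a single cycle. The components are partially ordered by the existence of paths, and a $G$-flow equivalence induces an isomorphism of these posets.

\subsection{Trimming}\label{ss:trim}
Suppose a set $S$ of vertices meets every cycle of $A$. Let $A_S$ be the graph on $S$ with one edge for each path of $A$ that meets $S$ exactly at its two ends, labeled by the weight of that path. Then $T_{A_S}$ is the return map of $T_A$ to the points whose edge $x_0$ starts in $S$, so the two systems are $G$-flow equivalent. The components of $A$ and $A_S$ correspond, as do the cycle components, and the weights of paths between vertices of $S$ are unchanged.

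If $S$ omits only one vertex $v$, necessarily loopless, then
\[
A_S(s,t)=A(s,t)+A(s,v)A(v,t),
\]
and we say that $v$ has been \emph{trimmed}. Every $A_S$ is reached by successive trimmings. \emph{Subdividing} an edge $(s,g,t)$ into $(s,e,w)$ and $(w,g,t)$, with $w$ a new vertex, is the inverse of a trimming.

For rectangular $R_1,R_2\ge0$, both $R_1R_2$ and $R_2R_1$ arise by trimmings from $\left(\begin{smallmatrix}0&R_1\\R_2&0\end{smallmatrix}\right)$. Hence trimmings and their inverses also realize state splittings, in which each copy of an edge keeps its label. They likewise realize higher block presentations, renaming of vertices, and conjugation by a diagonal matrix with diagonal entries in $G$.

\subsection{Cuts}
For $s\ne t$, let $E_{st}(a)$ be the identity matrix with $a$ inserted at position $(s,t)$. Let $f=(s,g,t)$ be an edge of $A$ which is not a loop. The \emph{row cut} of $f$ deletes $f$ and adds an edge $(s,gh,u)$ for every edge $(t,h,u)$. The \emph{column cut} of $f$ deletes $f$ and adds an edge $(u,hg,t)$ for every edge $(u,h,s)$. These cuts replace $A-I$ by
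\[
E_{st}(g)(A-I)\qquad\text{and}\qquad (A-I)E_{st}(g),
\]
respectively. Both induce $G$-flow equivalences. Indeed, to perform the row cut, split off from $t$ a vertex whose only incoming edge is $f$, and trim it. The column cut is symmetric.

\section{Coset structures}\label{s:coset}

Let $\cP=\{1,\dots,N\}$ carry a partial order such that $i\preceq j$ implies $i\le j$, and let $\cC\subset\cP$.

\begin{definition}
A \emph{coset structure} $\cH$ consists of subsets $H_{ij}$ of $G$, nonempty exactly when $i\preceq j$, such that $H_{ij}H_{jk}\subset H_{ik}$ for all $i,j,k$. Thus $H_i=H_{ii}$ is a subgroup, and $H_{ij}$ is a union of $(H_i,H_j)$ double cosets.
\end{definition}

Consider vertex sets partitioned into \emph{blocks} $\cI_i$, $i\in\cP$. In a subscript of $H$, a vertex stands for its block; for instance, $H_{st}=H_{ij}$ when $s\in\cI_i$ and $t\in\cI_j$. The vertices in blocks $\cI_i$ with $i\in\cC$ are \emph{cycle vertices}. The other blocks, and their vertices, are called \emph{noncycle}.

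A \emph{slot} is a triple $(s,g,t)$ with $g\in H_{st}$. The coefficient of a matrix $M$ at this slot is the coefficient of $g$ in $M(s,t)$. An \emph{$\cH$-matrix} is a matrix over $\Z G$, possibly rectangular, whose nonzero coefficients all lie at slots. Products of $\cH$-matrices are $\cH$-matrices. On a given vertex set, $\El$ is the group generated by the matrices $E_{st}(g)$, where $(s,g,t)$ is a slot with $s\neq t$. We write
\[
M\approx M'\quad\text{if}\quad M'=UMV\ \text{ for some }U,V\in\El .
\]

\begin{definition}\label{d:standard}
A square $\cH$-matrix $A\ge0$ is \emph{standard}, with data $(\cP,\cC,\cH)$, if the following hold.
\begin{enumerate}
\item Each block $\cI_i$ contains exactly one component.
\item That component is a cycle if and only if $i\in\cC$, and then $\cI_i$ is a single vertex.
\item If $s$ and $t$ lie in components, then $H_{st}$ is the set of weights of paths from $s$ to $t$.
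\end{enumerate}
\end{definition}

It suffices to require (3) for one chosen vertex in each component, because $aH_{ij}b=H_{ij}$ for $a\in H_i$ and $b\in H_j$.

A \emph{stabilization} of $A$ is obtained by adding isolated vertices to noncycle blocks. Two standard matrices $A,B$ with the same data are \emph{stably equivalent} if they have stabilizations $A',B'$ such that $I-A'\approx I-B'$, the vertex sets being identified by a bijection which preserves blocks. This is an equivalence relation, since $\approx$ persists under further stabilization.

\begin{lemma}\label{l:alg}
Let $A$ be standard.
\begin{enumerate}
\item If $B$ arises from $A$ by trimming a vertex $v$, then $B$ is standard and $I-A\approx I-(B\oplus0)$, where $v$ is retained as an isolated vertex.
\item Let $W$ be a block diagonal invertible $\cH$-matrix whose block at each $i\in\cC$ is $1$. Then $(I-A)\oplus I\approx(I-WAW^{-1})\oplus I$, where the added vertices double the noncycle blocks.
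\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vertex $v$ is loopless, hence noncycle, and $B$ is standard by Section \ref{ss:trim}. Use the entry $(I-A)(v,v)=1$ to clear the rest of its column and then the rest of its row.

(2) Whitehead's lemma \cite{M} says that for an invertible matrix $W_k$ over any ring, $W_k\oplus W_k^{-1}$ is a product of elementary matrices. Apply it over $\Z H_k$ to each noncycle block $W_k$ of $W$, and conjugate $(I-A)\oplus I$ by the resulting element of $\El$.
\end{proof}

Taking $W$ in (2) to be a permutation matrix, we see that the choice of bijection in the definition of stable equivalence does not matter.

\section{The main result}\label{s:main}

For $\gamma\in G^N$, let $D_\gamma$ be the diagonal matrix with entry $\gamma_i$ at every vertex of $\cI_i$.

\begin{theorem}[Boyle--Carlsen--Eilers]\label{t:main}
Let $A$ and $B$ be standard matrices with data $(\cP,\cC,\cH)$ and $(\cP',\cC',\cH')$. For a poset isomorphism $\alpha\colon\cP\to\cP'$, the following are equivalent.
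\begin{enumerate}
\item Some $G$-flow equivalence $T_A\to T_B$ induces $\alpha$.
\item We have $\alpha(\cC)=\cC'$, and there is $\gamma\in G^N$ with two properties. First, $H_{ij}=\gamma_i^{-1}H'_{\alpha(i)\alpha(j)}\gamma_j$ for all $i,j$. Second, when block $\alpha(i)$ of $B$ is renamed $i$, the matrices $A$ and $C=D_\gamma^{-1}BD_\gamma$ are stably equivalent.
\end{enumerate}
In particular, $T_A$ and $T_B$ are $G$-flow equivalent if and only if \textup{(2)} holds for some $\alpha$.
\end{theorem}

\begin{remark}
The last assertion is \cite[Theorem 5.3]{BCE}, and the case $\alpha=\mathrm{id}$ is \cite[Theorem 5.1]{BCE}. In the notation of that paper, every matrix in $\mathcal M^o_{\cP}(\cC,\mathbf n,\cH)$ satisfying Condition $\cC_1$ is standard. Its $\cC_1$ stabilizations are our stabilizations, and renaming the blocks is conjugation by $Q_\alpha$. The nondegeneracy assumed there is not needed here.
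\end{remark}

\section{From $G$-flow equivalence to $\El$-equivalence}\label{s:nec}

In this section the matrices being compared always come with a natural bijection $\alpha$ of their components. We write $A\equiv B$ when condition (2) of Theorem \ref{t:main} holds for this $\alpha$. Conjugation by $D_\gamma$ commutes with stabilization and carries one elementary group onto the other, so $\equiv$ is symmetric and transitive. We will attach to every square matrix $A\ge0$ a $\equiv$ class of standard matrices which is unchanged by trimming.

Call $A$ \emph{gauged} if each component $i$ has a subgroup $H_i$ which, for all $s,t$ in that component, is the set of weights of paths from $s$ to $t$. The set of weights of paths from a vertex of component $i$ to a vertex of component $j$ then depends only on $i$ and $j$. These sets form a coset structure.

For any $A$ there is a matrix $D=\mathrm{diag}(d_s)$, with $d_s\in G$, such that $DAD^{-1}$ is gauged. To see this, pick a vertex $v$ in component $i$, and let $H_i$ be the group of weights of closed paths at $v$. For $s$ in the component, let $d_s$ be the weight of a path from $v$ to $s$. Outside the components put $d_s=e$. A path of weight $g$ from $s$ to $t$ in component $i$ acquires the weight $(d_sgb)(d_tb)^{-1}\in H_i$, where $b$ is the weight of any path from $t$ to $v$. Paths through $v$ realize all of $H_i$.

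A \emph{skeleton} of $A$ is a set $S$ of vertices which meets every cycle, lies in the union of the components, and has exactly one vertex in each cycle component. A \emph{normal form} of $A$ is a matrix $(DAD^{-1})_S$, where $DAD^{-1}$ is gauged and $S$ is a skeleton. Normal forms exist, and they are standard, with their components as blocks.

\begin{proposition}\label{p:normal}
Any two normal forms of $A$ are related by $\equiv$.
\end{proposition}

\begin{proof}
We may assume that $A$ is gauged.

\emph{Changing $D$.} Fix $S$, and suppose $DAD^{-1}$ is also gauged. For $s,t$ in component $i$ we have $d_sH_id_t^{-1}=d_tH_id_t^{-1}$, so $d_s\in d_tH_i$. Let $\gamma_i=d_t$ for one vertex $t$ of $S$ in component $i$. On $S$ we then have $D=D_\gamma W$, with $W$ as in Lemma \ref{l:alg}(2). That lemma gives $A_S\equiv(DAD^{-1})_S$.

\emph{Changing $S$ in the noncycle components.} By Lemma \ref{l:alg}(1), enlarging $S$ to contain all vertices of these components does not change the stable equivalence class of $A_S$.

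\emph{Changing $S$ in a cycle component.} It remains to compare skeleta $S_0\cup\{u\}$ and $S_0\cup\{v\}$, where $u\ne v$ lie in the same cycle component. By the first case, we may assume that the arc of the cycle from $u$ to $v$ has weight $e$. With the vertices in the order $u,v,S_0$, we have
\[
A_{S_0\cup\{u,v\}}=\begin{pmatrix}0&1&x\\ g&0&y\\ a&b&Z\end{pmatrix}.
\]
Trimming $v$ or $u$ gives the two normal forms
\[
A_1=\begin{pmatrix}g&x+y\\ a+bg&Z+by\end{pmatrix},\qquad
A_2=\begin{pmatrix}g&gx+y\\ a+b&Z+ax\end{pmatrix}.
\]
They satisfy
\[
(I-A_1)\begin{pmatrix}1&x\\0&I\end{pmatrix}
=\begin{pmatrix}1&0\\ b&I\end{pmatrix}(I-A_2),
\]
and both triangular factors lie in $\El$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, $(1)\Rightarrow(2)$]
Suppose $A'$ arises from an arbitrary $A\ge0$ by trimming. A skeleton $S$ of $A'$ is a skeleton of $A$. A matrix $D$ which gauges $A$ restricts to one which gauges $A'$, and $(DA'D^{-1})_S=(DAD^{-1})_S$. So $A$ and $A'$ have a common normal form.

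Now assume (1). By Proposition \ref{p:gen}, the given matrices $A$ and $B$ are joined by a chain of trimmings and inverse trimmings which induces $\alpha$. By Proposition \ref{p:normal}, their normal forms are related by $\equiv$. Finally, a standard matrix is gauged, and trimming the vertices outside its components turns it into a normal form. By Lemma \ref{l:alg}(1), it is stably equivalent to that normal form. Hence $A\equiv B$.
\end{proof}

\section{The Bordering Theorem: setting}\label{s:setting}

Fix $(\cP,\cC,\cH)$ and a vertex set $\cI$ with nonempty blocks, such that $\cI_i$ is a single vertex for $i\in\cC$.

For nonnegative square $\cH$-matrices on any vertex sets, write $A\sim B$ if some $G$-flow equivalence $T_A\to T_B$ matches, for each $i$, the orbits which stay in block $i$. The flow equivalences of Section \ref{s:back} have this property when the matrices involved are $\cH$-matrices.

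\begin{definition}
A slot $(s,g,t)$ is \emph{free} if $g\in H_{sk}H_{kt}$ for some $k\notin\cC$. Otherwise it is \emph{rigid}.
\end{definition}

We speak accordingly of the free and rigid coefficients of a matrix. Both ends of a rigid slot are cycle vertices. For fixed $s$ and $t$, the elements $g$ giving rigid slots form a union of $(H_s,H_t)$ double cosets, which we also call rigid. The $\cH$-matrices on $\cI$ whose rigid coefficients vanish form a two-sided ideal.

\begin{definition}
An $\cH$-matrix $M$ on $\cI$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item For each cycle vertex $s$, we have $M(s,s)=g_s-1$, where $g_s$ generates $H_s$.
\item For distinct cycle vertices $s,t$ and each rigid double coset $\Delta\subset H_{st}$, the coefficients of $M(s,t)$ on $\Delta$ are nonnegative and not all zero.
\end{enumerate}
The free coefficients of $M$ may be arbitrary integers.
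\end{definition}

For each $k\notin\cC$, take a new vertex $p_k$ in block $k$, and let $\Pi$ be the set of these vertices. Given $\cH$-matrices $c$ on $\cI\times\Pi$ and $r$ on $\Pi\times\cI$, define the \emph{bordered matrix}
\[
\Phi_{c,r}(M)=\begin{pmatrix}I&r\\ c&M+cr\end{pmatrix}
\]
on $\Pi\cup\cI$. For $U,V\in\El$ we have
\begin{equation}\label{e:key}
(I\oplus U)\,\Phi_{c,r}(M)\,(I\oplus V)=\Phi_{Uc,\,rV}(UMV).
\end{equation}

Call $(c,r)$ \emph{large} for an admissible $M$ if $c$ and $r$ are positive at all of their slots, and $M+cr$ is positive at all free slots. The product $cr$ has no rigid coefficients. Each of its free coefficients is at least $\ell$ when all coefficients of $c$ and $r$ are at least $\ell\geq1$. So large pairs exist, and they remain large when increased. For a large pair, $I+\Phi_{c,r}(M)\ge0$.

\begin{lemma}
For admissible $M$, the $\sim$ class of $I+\Phi_{c,r}(M)$ is the same for all large pairs $(c,r)$.
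\end{lemma}

\begin{proof}
The row cut of an edge $(s,g,p_k)$, $s\in\cI$, adds $g$ to $c(s,p_k)$ and leaves $r$ and $M$ unchanged. Likewise, the column cut of $(p_k,g,t)$ adds $g$ to $r(p_k,t)$. These edges are present, so cuts take any two large pairs to a common upper bound.
\end{proof}

We denote this class by $[M]$.

\begin{example}
Let $G$ be trivial, $N=1$ and $\cC=\emptyset$. For $M=(-3)$, the pair $c=r=(2)$ is large, and $I+\Phi_{c,r}(M)=\left(\begin{smallmatrix}2&2\\2&2\end{smallmatrix}\right)$. So $[M]$ is the class of the full $4$-shift.
\end{example}

An \emph{allowed operation} on an admissible $M$ is left or right multiplication by one of the following, where $s\ne t$:
\begin{itemize}
\item $E_{st}(g)^{\pm1}$, where $(s,g,t)$ is a free slot;
\item $E_{st}(g)$, where $(s,g,t)$ is a rigid slot at which $M$ is positive.
\end{itemize}

\begin{lemma}\label{l:allowed}
Allowed operations preserve admissibility and the class $[M]$.
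\end{lemma}

\begin{proof}
We treat left multiplication; right multiplication is symmetric. Let $E=E_{st}(g)$. If the slot is free, then $E^{\pm1}M$ and $M$ have the same rigid coefficients. If it is rigid, then passing to $EM$ replaces one term $g$ of $M(s,t)$ by $gg_t$, which lies in the same double coset. It decreases no other rigid coefficient and fixes the diagonal entries. In both cases admissibility is preserved.

Choose $(c,r)$ large for both $M$ and $EM$. Since $Ec\ge c$, the pair $(Ec,r)$ is large for $EM$. The graph $I+\Phi_{c,r}(M)$ has an edge $(s,g,t)$. By \eqref{e:key}, the row cut of this edge gives $I+\Phi_{Ec,r}(EM)$. Hence $[EM]=[M]$. For a free slot, applying this to $E^{-1}M$ gives $[E^{-1}M]=[M]$.
\end{proof}

Sufficiency in Theorem \ref{t:main} will follow from the next two statements.

\begin{theorem}[Bordering Theorem]\label{t:border}
If $M$ and $M'$ are admissible and $M\approx M'$, then $[M]=[M']$.
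\end{theorem}

Choose a vertex $v_k\in\cI_k$ for each $k\notin\cC$. Let $\Sigma$ be the diagonal matrix on $\cI$ with $-1$ at these vertices and $1$ elsewhere. It normalizes $\El$, so $M\approx M'$ implies $M\Sigma\approx M'\Sigma$.

\begin{proposition}\label{p:realize}
Suppose every noncycle block of $\cI$ has at least three vertices, and $A$ is a standard matrix on $\cI$. Then $A\in[M]$ for some admissible $M\approx(A-I)\Sigma$.
\end{proposition}

The theorem is proved in Section \ref{s:proof}. For the proposition, we first supply $A$ with enough edges.

\begin{lemma}\label{l:sat}
For $A$ as in Proposition \ref{p:realize}, there is a matrix $A_1\geq 0$ on $\cI$ with $A_1\sim A$ and $A_1-I\approx A-I$, such that $A_1-I$ is admissible and every free coefficient of $A_1$ is at least $4$.
\end{lemma}

\begin{proof}
We modify $A$ by cuts, by trimming a vertex and retaining it as an isolated vertex, and by the inverse of the latter move. These preserve the $\sim$ class of $A$ and the $\approx$ class of $A-I$ (see Lemma \ref{l:alg}(1)).

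Trim until every nonisolated vertex $t$ has a loop. Mark one loop at each such $t$. Let $h_t$ be its label and $K_t$ the group generated by $h_t$. We have the following rule.
\begin{itemize}
\item[$(*)$] Suppose $t$ has a marked loop, and $(s,g,t)$ and $(t,g',u)$ are unmarked edges, not both loops. For any $h\in K_t$, some sequence of cuts adds an edge $(s,ghg',u)$ and has the net effect of decreasing no coefficient.
\end{itemize}
Indeed, if $s\ne t$, perform in turn the row cuts of $(s,gh_t^m,t)$ for $0\le m<|K_t|$. Each cut creates the edge needed for the next. With $\delta=\sum_{h\in K_t}h$, the effect is to add $g\delta$ times row $t$ of $A-I$ to row $s$. Since $\delta(h_t-1)=0$, this is $g\delta$ times the row of unmarked edges leaving $t$. If $s=t$, then $t\ne u$, and we use column cuts in the same way. The new edges have the ends and weights of existing paths, so the matrix remains standard.

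\emph{Step 1: a loop at every vertex.} Let $w$ be an isolated vertex. The component in its block is not a cycle, so it has an unmarked edge. Subdivide that edge using $w$. Then apply $(*)$ successively along a simple cycle from $w$ to $w$. This gives $w$ a loop, which we mark. After doing so for each isolated vertex, we have a standard matrix with a marked loop at every vertex.

\emph{Step 2: an edge in every double coset.} Apply $(*)$ until it can put no edge in an empty slot. We claim:
\begin{itemize}
\item[$(**)$] For every slot $(s,g,t)$ with $s\ne t$, some edge from $s$ to $t$ has its label in $K_sgK_t$.
\end{itemize}
Take a shortest path from $s$ to $t$ with weight in $K_sgK_t$; one exists by Definition \ref{d:standard}(3). It neither begins nor ends with a marked loop. So it consists of unmarked edges $f_1,\dots,f_m$, possibly with marked loops between them, and some $f_j$ is not a loop. If $m\ge2$, then by $(*)$ a single edge can replace $f_j$, a neighbor $f_{j\pm1}$, and the marked loops between the two. This would shorten the path. Hence $m=1$, which proves $(**)$.

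For a cycle vertex $s$ we have $K_s=H_s$, so $A-I$ is now admissible.

\emph{Step 3: many edges in every free slot.} Let $(s,g,t)$ be free, with $s\neq t$. Write $g=g_1g_2$ with $g_1\in H_{sk}$, $g_2\in H_{kt}$ and $k\notin\cC$, and pick $w\in\cI_k\setminus\{s,t\}$. By $(**)$, there are edges from $s$ to $w$ and from $w$ to $t$ with labels in $K_sg_1K_w$ and $K_wg_2K_t$. By $(*)$, with a suitable $h\in K_w$, we can add an edge $(s,g',t)$ with $g'\in K_sgK_t$.

The row cut of this spare edge creates an edge $(s,g'h_t,t)$, and its column cut creates an edge $(s,h_sg',t)$. So by cutting only spare edges, we can add an edge $(s,g,t)$ with no net decrease of any coefficient. Do this four times for each such slot.

Finally, let $(s,g,s)$ be free. Then $s$ is a noncycle vertex. For another vertex $w$ of its block, the edges $(s,g,w)$ and $(w,e,s)$ are now present. Apply $(*)$ to them four times.
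\end{proof}

\begin{proof}[Proof of Proposition \ref{p:realize}]
Take $A_1$ from Lemma \ref{l:sat}, and put $M=(A_1-I)\Sigma$. Then $M\approx(A-I)\Sigma$. Also $M$ is admissible, because $\Sigma$ changes only free coefficients.

We split off from each $v_k$ a vertex $p_k$ carrying two loops labeled $e$. Explicitly, let $J$ be the matrix on $\Pi\times\cI$ with $J(p_k,v_k)=1$ and all other entries zero. Put $Q=J^{T}J$ and $A_0=A_1-2Q\ge0$. Then $JJ^T=I$, $Q^2=Q$ and $\Sigma=I-2Q$, and
\[
A_1=\begin{pmatrix}J^T&I\end{pmatrix}\begin{pmatrix}2J\\A_0\end{pmatrix}
\ \sim\
\begin{pmatrix}2J\\A_0\end{pmatrix}\begin{pmatrix}J^T&I\end{pmatrix}
=\begin{pmatrix}2I&2J\\A_0J^T&A_0\end{pmatrix}.
\]
With $c=A_0J^T$ and $r=2J$, the last matrix is $I+\Phi_{c,r}(M)$, because
\[
A_0-I-cr=(A_1-2Q)(I-2Q)-I=(A_1-I)\Sigma .
\]

Here $c$ is positive at every slot, and $M+cr=A_0-I$ is positive at every free slot. Only $r$ has to be enlarged. For each $k\notin\cC$, perform the column cuts of $(v_k,g,t)$ for all slots with $t\in\cI\setminus\{v_k\}$. Then perform the column cut of $(w,e,v_k)$ for one $w\in\cI_k\setminus\{v_k\}$. The columns being added are nonnegative, so no coefficient decreases and all these edges are available. The first cuts make $r(p_k,t)$ positive at every slot when $t\ne v_k$, and the last does the same for $t=v_k$.

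By \eqref{e:key}, the result is $I+\Phi_{c,rV}(MV)$, where $V$ is a product of generators at free slots. The pair $(c,rV)$ is large for $MV$. So $A\in[MV]$, and $[MV]=[M]$ by Lemma \ref{l:allowed}.
\end{proof}

\section{The Bordering Theorem: proof}\label{s:proof}

If no rigid slot joins distinct vertices, then Theorem \ref{t:border} is already contained in Lemma \ref{l:allowed}. This covers the irreducible case. In general we use Euler's theorem: if every vertex of a finite connected directed multigraph has equal indegree and outdegree, then some closed walk traverses each arc exactly once.

\begin{lemma}\label{l:euler}
Let $M$ be admissible, let $s\ne t$ be cycle vertices, and let $\Delta\subset H_{st}$ be a rigid double coset. Let $b$ be the part of $M(s,t)$ supported on $\Delta$. Suppose $x,y\in\Z\Delta$ are positive at every element of $\Delta$, and
\[
b':=b+x(g_t-1)+(g_s-1)y\ \ge\ 0 .
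\]
Then allowed operations take $M$ to $E_{st}(x)ME_{st}(y)$.
\end{lemma}

\begin{proof}
Write $b=\sum b_gg$, and similarly for $b'$, $x$ and $y$. Think of $b$ as placing $b_g$ tokens at each $g\in\Delta$. If there is a token at $g$, then multiplication by $E_{st}(g)$ is allowed. On the left it moves the token to $gg_t$, and on the right it moves the token to $g_sg$.

Form a multigraph on $\Delta$ with $x_g$ arcs $g\to gg_t$ and $y_g$ further arcs $g\to g_sg$, for each $g$. It is connected, because $g_s$ and $g_t$ generate $H_s$ and $H_t$. At $g$, indegree minus outdegree is $b'_g-b_g$. Add a vertex $\infty$, with $b_g$ arcs $\infty\to g$ and $b'_g$ arcs $g\to\infty$. Every vertex is now balanced, and the multigraph is still connected because $b\ne0$.

Break an Euler circuit at its visits to $\infty$. This gives one walk in $\Delta$ starting from each token, and together these walks use each original arc exactly once. Move the tokens along their walks.
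\end{proof}

\begin{proof}[Proof of Theorem \ref{t:border}]
Let $M'=UMV$ with $U,V\in\El$. By Lemma \ref{l:allowed}, we may apply allowed operations to either matrix. If they replace $M$ by $U_1MV_1$ and $M'$ by $U_2M'V_2$, then $(U,V)$ is replaced by
\begin{equation}\label{e:update}
(U_2UU_1^{-1},\ V_1^{-1}VV_2).
\end{equation}
We will reduce $(U,V)$ to $(I,I)$.

For $s\in\cI_i$ and $t\in\cI_j$, say that the position $(s,t)$ has \emph{level} $j-i$. An $\cH$-matrix vanishes at negative levels. For $d\ge1$, let $\cU_d$ be the group of $\cH$-matrices on $\cI$ which agree with $I$ at all levels below $d$. When elements of $\cU_d$ are multiplied, their entries at level $d$ add. Also $\cU_N=\{I\}$.

Taking the block diagonal part of an $\cH$-matrix is multiplicative. Hence the block diagonal parts $U_0,V_0$ of $U,V$ are products of generators lying within single blocks, and their inverses. These blocks are noncycle, so the slots involved are free. Replacing $M$ by $U_0MV_0$, we may assume $U,V\in\cU_1$.

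Now suppose $U,V\in\cU_d$. By \eqref{e:update}, allowed operations on $M$ at free slots of level $d$ will clear all free coefficients of $U$ and $V$ at that level. Next, let $\Delta\subset H_{st}$ be a rigid double coset, where $(s,t)$ has level $d$. Let $x,y,b,b'$ be the parts supported on $\Delta$ of the $(s,t)$ entries of $U,V,M,M'$. The equation $M'=UMV$ shows that $M$ and $M'$ have the same $g_s$ and $g_t$, and that
\[
b'=b+x(g_t-1)+(g_s-1)y .
\]
Let $z$ be a positive multiple of $\sum_{g\in\Delta}g$ such that $x+z$ and $y+z$ are positive on all of $\Delta$. We have $z(g_t-1)=0=(g_s-1)z$. So by Lemma \ref{l:euler}, we may replace $M$ and $M'$ by
\[
E_{st}(x+z)\,M\,E_{st}(y+z)\qquad\text{and}\qquad E_{st}(z)\,M'\,E_{st}(z).
\]
By \eqref{e:update}, this keeps $U$ and $V$ in $\cU_d$, clears $x$ and $y$, and changes none of their other coefficients at level $d$. Once every such $\Delta$ has been treated, $U,V\in\cU_{d+1}$. Induction on $d$ completes the proof.
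\end{proof}

\section{Conclusion of the proof}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}, $(2)\Rightarrow(1)$]
The matrix $C$ is standard with data $(\cP,\cC,\cH)$. By Section \ref{ss:trim}, there is a $G$-flow equivalence $T_C\to T_B$ inducing $\alpha$. It therefore suffices to show $A\sim C$.

Stabilization does not change the system presented. So we may assume that $A$ and $C$ have the same vertex set, with at least three vertices in each noncycle block, and that $A-I\approx C-I$. Proposition \ref{p:realize} gives admissible matrices $M$ and $M'$ with $A\in[M]$, $C\in[M']$ and
\[
M\approx(A-I)\Sigma\approx(C-I)\Sigma\approx M' .
\]
By Theorem \ref{t:border}, $[M]=[M']$. Hence $A\sim C$.
\end{proof}

\appendix

\section{Flow equivalence as trimming}\label{s:app}

The argument below is that of Parry and Sullivan \cite{PS}; for $G$-SFTs, compare \cite[Section 2]{BS}. We include it because we need to follow the components.

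We use Williams' Decomposition Theorem \cite{W} in the form established by the proof of \cite[Theorem 7.1.2]{LM}. Let $\varphi$ be a conjugacy between the edge shifts of two graphs without sources or sinks. Then finitely many state splittings can be applied to each graph so that $\varphi$, transported by the splitting conjugacies, is given by a graph isomorphism.

\begin{proposition}\label{p:gen}
Let $F\colon T_A\to T_B$ be a $G$-flow equivalence. Then $A$ and $B$ are joined by a finite chain of trimmings and inverse trimmings which induces the same bijection of components as $F$.
\end{proposition}

\begin{proof}
We may freely use the moves of Section \ref{ss:trim}. Trimming deletes sources and sinks, so assume there are none.

\emph{Reduction to a conjugacy.} In the mapping torus of $T_B$, let $Y_B$ be the base, and let $Y_A$ be the image under $F$ of the base for $T_A$. These are $G$-invariant zero-dimensional cross-sections, with return maps $G$-conjugate to $T_B$ and $T_A$. Let $\varepsilon>0$ be less than every return time to $Y_A$. Each point of $Y_A$ flows to a point outside $Y_B$ in some time from $(0,\varepsilon)$, and the same time works on a $G$-invariant clopen neighborhood in $Y_A$. So by sliding finitely many $G$-invariant clopen pieces along the flow, we can make $Y_A$ disjoint from $Y_B$. This changes neither its return map, up to $G$-conjugacy, nor the correspondence of orbits.

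The return map to $Y_A\cup Y_B$ is now a discrete tower over $T_A$, with locally constant $G$-invariant height. In a higher block presentation of $A$, the height depends only on the edge $x_0$, and the tower is presented by subdividing edges. The same return map is presented in this way starting from $B$. We may therefore assume that $F$ comes from a $G$-conjugacy $T_A\to T_B$.

\emph{The case of a conjugacy.} A $G$-conjugacy has the form $(x,g)\mapsto(\varphi x,\,g\psi(x))$, where $\varphi\colon X_A\to X_B$ is a conjugacy, $\psi\colon X_A\to G$ is continuous, and
\[
\tau_B(\varphi x)=\psi(x)^{-1}\tau_A(x)\,\psi(\sigma x).
\]
After state splittings, we may assume that $A$ and $B$ are labelings of one graph and that $\varphi$ is the identity. After passing to a higher block presentation of both, we may assume that $\psi(x)=d_s$ depends only on the initial vertex $s$ of $x_0$. Then $B=D^{-1}AD$ for $D=\mathrm{diag}(d_s)$, which is again one of the moves of Section \ref{ss:trim}.
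\end{proof}

\end{document}
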